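# Unrestricted classical cut elimination costs one tower function per cut rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case length of reductions in three standard calculi for classical propositional logic: the symmetric λ-calculus of Barbanera and Berardi, the $\bar\lambda\mu\tilde\mu$-calculus of Curien and Herbelin, and LK with the cut-elimination procedure of Urban and Bierman. Let $T(n)$ be a tower of $n$ twos. For fixed $r$, the longest reduction from a proof of size $n$ with cut formulas of depth at most $r$ has length $T^{r+1}(\Theta(n))$, where $T^{r+1}$ is the $(r+1)$-fold iterate. In particular, atomic cuts already give non-elementary reductions. With no restriction on rank, the answer is $2\uparrow\uparrow\uparrow\Theta(n)$.

## 1. Introduction

Put $2_0(a)=a$, $2_{j+1}(a)=2^{2_j(a)}$ and $T(n)=2_n(1)$. Then $T^j(1)=2\uparrow\uparrow\uparrow j$.

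### Previous results

In the simply typed λ-calculus, the longest reductions are measured by a tower whose height is determined by the rank (Schwichtenberg [15], with exact bounds by Beckmann [6]). Their length is therefore elementary at each fixed rank. Battyányi and Nour [5] proved a bound of the same kind for the confluent classical calculus $\lambda\mu\rho\theta$.

In the symmetric calculi, a cut may be pushed into either premise, and reduction is not confluent. Strong normalization was proved with symmetric reducibility candidates by Barbanera and Berardi [3], Urban and Bierman [16], and Polonovski [14]. Arithmetical proofs are due to David and Nour [9] and to Battyányi and Nour [4].

The last paper closes by raising the problem of obtaining an upper bound on reduction lengths. To my knowledge, no explicit upper bound was known for these calculi, and no lower bound beyond the towers inherited from the λ-calculus. Related first-order results concern the number of normal forms [2] and Herbrand disjunctions of proofs with prenex cuts [1].

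### New results

Size counts the nodes of a proof term, without its types. Atoms have depth 0. An expression has *rank at most $r$* if all its β- and π-redexes are on types of depth at most $r$. Section 2 gives the definitions.

**Theorem A.** Let $M$ be an expression of the symmetric λ-calculus, of size $n$ and rank at most $r$. The length of every reduction from $M$, and the size of every reduct of $M$, is at most $T^{r+1}(2n+2)$.

**Theorem B.** There is a constant $C$ such that, for all $n,r\ge0$, there are commands of size at most $C(n+r+1)$ of both of the following kinds:

1. one in which all types have depth at most $r$, with a βπ-reduction of length at least $T^{r+1}(n)$;
2. one of rank at most $r$, with a βπ-normal form of size at least $T^{r+1}(n)$.

**Theorem C.** There is a constant $C$ such that the following hold in $\bar\lambda\mu\tilde\mu$ and in Urban–Bierman LK, for proofs whose cut formulas have depth at most $r$.

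1. Reductions from proofs of size $n$ have length at most $T^{r+1}(Cn)$.
2. Some implicational proof of size at most $C(n+r+1)$ has a reduction of length at least $T^{r+1}(n)$. If $r\ge1$, some such proof has a normal form of at least that size.

**Corollary D.** In each of the three calculi, the maximal reduction length over all proofs of size at most $n$ is $2\uparrow\uparrow\uparrow\Theta(n)$.

These are worst cases over all strategies. Good strategies eliminate all cuts within a single tower. Section 7 uses this gap to limit what double-negation translations can simulate, and to obtain an unprovability result.

### Method

The upper bound is a quantitative version of the method of David and Nour [8], whose origins they trace to van Daalen, Lévy, and Joachimski and Matthes. The method has two parts:

- characterize strong normalization through subterms and head reducts;
- prove closure under substitution for variables of a single type, using the fact that the cuts so created are simpler.

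In a symmetric calculus, substitution can create redexes on the *same* formula. The new ingredient is a second system of "types": integer weights read off from the left-to-right positions of the cuts. With respect to these weights, created cuts are strictly simpler, and the substitution argument works again. Heights are counted as in [6, 15]. The weights play a role similar to Hyland–Wadsworth labels.

The lower bound shows that this second hierarchy is unavoidable. A single formula and its negation can simulate functionals of arbitrarily high order.

## 2. The calculus and a decreasing measure

Types are
$$A::=p\mid p^\perp\mid A\wedge A\mid A\vee A,$$
with involutive negation defined by De Morgan's laws. Literals have depth 0. A compound type has depth one more than the maximum depth of its components. Atoms $p$ and conjunctions are *positive*, and their negations are *negative*.

Variables carry types. The *terms* are:

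- variables;
- pairs $\langle t_1,t_2\rangle:A_1\wedge A_2$ and injections $\sigma_i t_i:A_1\vee A_2$, where $t_i:A_i$;
- abstractions $\lambda x.c:A^\perp$, where $x:A$ and $c$ is a command.

A *command* is $t\star u$, where $t:A$ and $u:A^\perp$. Its depth is that of $A$. An *expression* is a term or a command, and $|M|$ is its number of nodes.

The rules of [3] are symmetric, so we identify $t\star u$ with $u\star t$. The following rules apply in every context:

- (β) $(\lambda x.c)\star u\to c[u/x]$.
- (π) $\langle t_1,t_2\rangle\star\sigma_i u\to t_i\star u$.
- (η) $\lambda x.(t\star x)\to t$, if $x$ is not free in $t$.
- (Triv) $c\to c'$, if $c'$ is a proper subcommand of the command $c$ and no free variable of $c'$ is bound by the surrounding part of $c$.

Substitution avoids capture throughout.

For $k\ge0$, the list of *$k$-children* of $M$ consists of its immediate subexpressions and, if $M$ is a command of depth at least $k$, the results of its root β- and π-steps. There are at most four. Repeatedly taking $k$-children gives the *$k$-tree* of $M$.

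Let $S_k(M)$ be the number of nodes of this tree and $h_k(M)$ its height. A leaf has height 1. Both numbers could a priori be infinite. If $M$ has rank at most $r$, its $(r+1)$-tree is its syntax tree, so
$$S_{r+1}(M)=|M|.\tag{1}$$

**Lemma 1.** If $S_0(M)$ is finite and $M\to M'$ by any of the four rules, then $S_0(M')<S_0(M)$.

*Proof.* We use induction on $S_0(M)$. If the step is at the root, $M'$ labels a proper descendant of the root in the 0-tree of $M$, and we are done.

The same applies if $M$ is a command and the step is an η-step at the root of one side. Indeed, $(\lambda x.(t\star x))\star u\to t\star u$ is also a root β-step.

In all remaining cases the step is inside an immediate subexpression. If $M$ is a command, both sides keep their outermost constructors. Hence the 0-children of $M$ and $M'$ correspond bijectively.

Reduction is compatible with substitution, so each child of $M$ reduces in zero or more steps to the corresponding child of $M'$. At least one child takes a step. Apply the induction hypothesis along these reductions and sum over the children. ∎

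Since $|M'|\le S_0(M')$, the number $S_0(M)$ bounds both the lengths of reductions from $M$ and the sizes of its reducts.

## 3. Structural reduction costs one tower

We first study an untyped calculus with β as its only rule. Its expressions, called *skeletons*, are
$$E::=x\mid\lambda x.E\mid E\star E\mid[E_1,\dots,E_j]\qquad(j\ge1).$$
The brackets are inert constructors. We call $E\star F$ a *cut*, and in this section its sides are ordered. Both $(\lambda x.E)\star F$ and $F\star(\lambda x.E)$ have the root reduct $E[F/x]$.

Let $H(E)$ be the height of the tree obtained by repeatedly taking immediate subskeletons and root reducts.

Each variable has a sign, and $\lambda x.E$ has the sign opposite to that of $x$. Cuts and brackets have no sign. A skeleton is *oriented* if none of its cuts has a negative left side or a positive right side.

**Proposition 2.** If $E$ is oriented and has $N$ nodes, then $H(E)\le T(2N-2)$.

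For the proof, fix $m\ge0$ and suppose each variable $x$ has an integer weight $w(x)\in[-m,m]$. Renaming a bound variable preserves its weight. Put $w(\lambda x.E)=-w(x)$, and give cuts and brackets weight $m$.

The *gap* of a cut $E\star F$ is $w(E)+w(F)$, which is at most $2m$. A skeleton is *well weighted* if all its cuts have gap at least 1.

**Lemma 3.** An oriented skeleton with $m$ cuts can be well weighted.

*Proof.* Make the bound variables distinct from one another and from the free variables. Number the occurrences of $\star$ from left to right as $1,\dots,m$. Define
$$w(x)=\begin{cases}i-1&\text{if the abstraction binding $x$ is the left side of cut $i$},\\-i&\text{if the abstraction binding $x$ is the right side of cut $i$},\\m&\text{otherwise.}\end{cases}$$

It suffices to show that the left side of cut $j$ has weight at least $1-j$ and its right side has weight at least $j$. This is immediate for a side that is an abstraction or has weight $m$. It remains to consider a side that is a variable $x$ whose binding abstraction is a side of some cut $i$.

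If $x$ is the left side of cut $j$, it is positive. Its binding abstraction is then negative, so it is the right side of cut $i$. Cut $j$ lies inside that side. Thus $i<j$ and $w(x)=-i\ge1-j$.

If $x$ is the right side of cut $j$, its binding abstraction is likewise the left side of cut $i$. Thus $j<i$ and $w(x)=i-1\ge j$. ∎

Define $H_g$ like $H$, but allow root reducts only at cuts of gap at most $g$. The next lemma is the substitution lemma, with gaps in place of types.

**Lemma 4.** Let $E,F$ be well weighted and $w(F)=w(x)+g$, where $g\ge1$. Then $E[F/x]$ is well weighted, and
$$H_g(E[F/x])\le H_g(E)+H_g(F).$$

*Proof.* The substitution preserves the weight of every subskeleton of $E$ other than $x$. So a cut of $E$ keeps its gap unless one side is $x$, in which case its new gap is at least $g+1$. Cuts inside copies of $F$ are unchanged. This proves the first assertion.

It follows that root reducts of well-weighted skeletons are well weighted, since a redex with abstraction $\lambda y.G$ and argument $G'$ has gap $w(G')-w(y)$.

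For the inequality, assume the right side is finite and use induction on $H_g(E)$. The case $E=x$ is clear.

Otherwise, every child of $E[F/x]$ in the tree defining $H_g$ has the form $E'[F/x]$ for a child $E'$ of $E$. This is clear for immediate subskeletons. If $E[F/x]$ is a redex of gap at most $g$, then neither side of $E$ is $x$. So $E$ is already a redex of the same form and gap, and its contraction commutes with the substitution. The induction hypothesis for the children $E'$ gives the result. ∎

**Lemma 5.** If $E$ is well weighted, $g\ge1$, and $h=H_{g-1}(E)$ is finite, then $H_g(E)\le2^h-1$.

*Proof.* We use induction on $h$. Every proper descendant $E'$ of $E$ in the tree defining $H_{g-1}$ satisfies $H_g(E')\le2^{h-1}-1$.

An additional child in the tree defining $H_g$ has the form $G[F/x]$, where $E$ is a cut of gap exactly $g$ with sides $\lambda x.G$ and $F$. Then $w(F)=w(x)+g$, and Lemma 4 gives
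$$H_g(G[F/x])\le H_g(G)+H_g(F)\le2^h-2.$$
Thus all children have height at most $2^h-2$. ∎

*Proof of Proposition 2.* Weight $E$ by Lemma 3. Then $H_0(E)$ is its syntactic height, which is at most $N$, and $H(E)=H_{2m}(E)$. Lemma 5 gives $H(E)\le2_{2m}(N)$. Finally, $2m\le N-1$ and $N\le T(N-1)$. ∎

## 4. Proof of Theorem A

**Proposition 6.** If $S_{k+1}(M)$ is finite, then $S_k(M)\le T(2S_{k+1}(M))$.

*Proof.* We turn a finite $(k+1)$-tree into a skeleton. Give each variable the sign of its type, and define by recursion on the tree:

- $U(x)=x$ and $U(\lambda x.c)=\lambda x.U(c)$;
- $U(t\star u)=U(t)\star U(u)$ for a command of depth exactly $k$, written with its side of positive type first;
- $U(M)=[U(M_1),\dots,U(M_j)]$ in every other case, where $M_1,\dots,M_j$ are the $(k+1)$-children of $M$.

The skeleton $U(M)$ is oriented and has $S_{k+1}(M)$ nodes. Its free variables are among those of $M$.

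*Claim 1.* Suppose the type of $x$ has depth $k$, and $M$ and $u$ have finite $(k+1)$-trees. Then so does $M[u/x]$, and
$$U(M[u/x])=U(M)[U(u)/x].$$

We use induction on the $(k+1)$-tree of $M$. Variables are immediate. Otherwise, $M$ and $M[u/x]$ fall under the same clause of the definition of $U$. The variable $x$ cannot be a side of a command of depth greater than $k$. Therefore the $(k+1)$-children of $M[u/x]$ are exactly the expressions $M_i[u/x]$, where the $M_i$ are those of $M$. The induction hypothesis proves the claim.

*Claim 2.* If $M$ has a finite $(k+1)$-tree, then $h_k(M)\le H(U(M))$.

We use induction on $h=H(U(M))$, which is finite by Proposition 2. We show that every $k$-child $M'$ of $M$ satisfies $h_k(M')\le h-1$.

- If $M'$ is a $(k+1)$-child, then $U(M')$ is an immediate subskeleton of $U(M)$. The induction hypothesis applies.
- If $M'$ comes from a β-step of depth $k$, Claim 1 shows that $U(M')$ is defined and is a root reduct of $U(M)$. The induction hypothesis applies again.
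- Otherwise, $M=\langle t_1,t_2\rangle\star\sigma_i u$ has depth $k$ and $M'=t_i\star u$. The latter has depth less than $k$, so its only $k$-children are $t_i$ and $u$. Using the first case,
$$h_k(M')=1+\max(h_k(t_i),h_k(u))\le\max\bigl(h_k(\langle t_1,t_2\rangle),h_k(\sigma_i u)\bigr)\le h-1.$$

This proves Claim 2.

Put $N=S_{k+1}(M)$ and $a=T(2N-2)$. By Claim 2 and Proposition 2, the $k$-tree of $M$ has height at most $a$. Its branching is at most four, so
$$S_k(M)\le4^a\le2^{2^a}=T(2N).\qquad∎$$

For every $b\ge0$ we have $2T(b)+2\le T(b+2)$. Proposition 6 therefore gives
$$2S_k(M)+2\le T(2S_{k+1}(M)+2).$$
Start from (1) and apply this for $k=r,\dots,0$. We obtain $S_0(M)\le T^{r+1}(2n+2)$, and Lemma 1 proves Theorem A. ∎

The argument did not assume strong normalization.

## 5. Proof of Theorem B

Only β- and π-steps are used in this section. A *value* is an abstraction, possibly with free variables. Auxiliary bound variables in abbreviations are chosen fresh, so all abbreviations commute with substitution. The letter $v$ denotes a bound variable that does not occur in its scope.

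### 5.1 Two arguments without a connective

For commands $c,c'$ and terms $t,u$ of the same type, define
$$c\oplus c'=(\lambda v^{p}.c)\star(\lambda v^{p^\perp}.c'),\qquad t+u=\lambda w.\bigl((t\star w)\oplus(u\star w)\bigr).$$
The first is Lafont's critical pair [10], which reduces to either $c$ or $c'$. The term $t+u$ has the same type as $t$ and $u$.

The command $(t+u)\star b$ reduces to either $t\star b$ or $u\star b$. If $t$ is a value, then also
$$t+u\to\lambda w.(t\star w)\to t$$
by two β-steps, and likewise for $u$.

For variables $x,\kappa:Y^\perp$, and terms $F:Y$ and $a,K:Y^\perp$, put
$$\lambda(x,\kappa).c=\lambda w.c[w/x,w/\kappa],\qquad F(a,K)=F\star(a+K).$$
The first expression has type $Y$. If $a,K$ are values, then
$$(\lambda(x,\kappa).c)(a,K)\to^*c[a/x,K/\kappa].\tag{2}$$
To see this, substitute $a+K$ for $w$, and reduce each copy to the required summand.

For values $F,b:Y$ and $a:Y^\perp$, write $F\cdot a\Downarrow b$ if
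$$F(a,K)\to^*K\star b\quad\text{for every value }K:Y^\perp.$$
Thus a value of type $Y$ can act as a function from $Y^\perp$ to $Y$.

Such functions can be composed three at a time. For $F_1,F_3:Y$ and $F_2:Y^\perp$, define the following value of type $Y$:
$$\mathrm{Comp}(F_1,F_2,F_3)=\lambda(x,\kappa).\,F_1\bigl(x,\ \lambda y.F_2(y,\ \lambda y'.F_3(y',\kappa))\bigr).$$
By (2),
$$F_i\cdot a_{i-1}\Downarrow a_i\ \ (i=1,2,3)\quad\Longrightarrow\quad\mathrm{Comp}(F_1,F_2,F_3)\cdot a_0\Downarrow a_3.\tag{3}$$

### 5.2 A tower at a single type

A *counter on $X$* consists of the following values, for $Y\in\{X,X^\perp\}$:

- numerals $\underline m_Y:Y$, for $m\in\mathbb N$;
- values $I_Y:Y$ such that $I_Y\cdot\underline m_{Y^\perp}\Downarrow\underline m_Y$;
- a value $\mathrm{Suc}:X^\perp$ such that $\mathrm{Suc}\cdot\underline m_X\Downarrow\underline{m+1}_{X^\perp}$;
- an output continuation $\mathrm{Out}:X^\perp$.

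Fix a counter. For $J:Y$ and $Q,R:X^\perp$, define
$$\begin{aligned}
\mathrm{Id}(J)&=\lambda(x,\kappa).\,\kappa\star\mathrm{Comp}(J,x,J)&&:Y,\\
\mathrm{Tw}(J)&=\lambda(x,\kappa).\,\kappa\star\mathrm{Comp}(J,x,\mathrm{Comp}(J,x,J))&&:Y,\\
\mathrm{Next}(Q,R)&=\lambda f.\,f(\mathrm{Tw}(Q),R)&&:X^\perp.
\end{aligned}$$
Define values $P_j:X$ and $Q_j,R_j:X^\perp$ by
$$P_0=\mathrm{Id}(I_X),\qquad Q_0=I_{X^\perp},\qquad R_0=\lambda f.\,f\bigl(\mathrm{Suc},\ \lambda g.\,g(\underline0_{X^\perp},\mathrm{Out})\bigr),$$
$$(P_{j+1},Q_{j+1},R_{j+1})=\bigl(\mathrm{Id}(P_j),\ \mathrm{Id}(Q_j),\ \mathrm{Next}(Q_j,R_j)\bigr).\tag{4}$$

**Lemma 7.** $R_n\star P_n\to^*\mathrm{Out}\star\underline{T(n)}_X$.

*Proof.* We imitate the usual tower of Church numerals. Let $D_0=\mathbb N$, and let $D_{k+1}$ be the set of functions from $D_k$ to itself. For values of type $Y\in\{X,X^\perp\}$, define:

- $a\Vdash_0m$ if $a=\underline m_Y$;
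- $F\Vdash_{k+1}\varphi$ if, for every value $a:Y^\perp$ and every $\delta\in D_k$ with $a\Vdash_k\delta$, there is a value $b:Y$ with $F\cdot a\Downarrow b$ and $b\Vdash_k\varphi(\delta)$.

Then $I_Y\Vdash_1\mathrm{id}$ and $\mathrm{Suc}\Vdash_1(m\mapsto m+1)$. By (3), if $k\ge1$ and $F_i\Vdash_k\varphi_i$ for $i=1,2,3$, then
$$\mathrm{Comp}(F_1,F_2,F_3)\Vdash_k\varphi_3\circ\varphi_2\circ\varphi_1.$$

For $k\ge2$, let $\mathrm{it}_k(m)\in D_k$ be the $m$-fold iterator $\varphi\mapsto\varphi^m$. If $k\ge1$ and $J\Vdash_k\mathrm{id}$, then (2) and the composition property give
$$\mathrm{Id}(J)\Vdash_{k+1}\mathrm{id},\qquad\mathrm{Tw}(J)\Vdash_{k+1}\mathrm{it}_{k+1}(2).$$
Consequently $P_j\Vdash_{j+2}\mathrm{id}$, $Q_j\Vdash_{j+1}\mathrm{id}$, and $\mathrm{Tw}(Q_j)\Vdash_{j+2}\mathrm{it}_{j+2}(2)$.

We show by induction on $j$ that, for all $m$ and all values $F:X$,
$$F\Vdash_{j+2}\mathrm{it}_{j+2}(m)\quad\Longrightarrow\quad R_j\star F\to^*\mathrm{Out}\star\underline{2_j(m)}_X.$$

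For $j=0$, we have $F\cdot\mathrm{Suc}\Downarrow G$ for some $G\Vdash_1(i\mapsto i+m)$. Hence
$$R_0\star F\to^*G(\underline0_{X^\perp},\mathrm{Out})\to^*\mathrm{Out}\star\underline m_X.$$

For the step, let $F\Vdash_{j+3}\mathrm{it}_{j+3}(m)$. Then
$$R_{j+1}\star F\to F(\mathrm{Tw}(Q_j),R_j)\to^*R_j\star G$$
for some $G\Vdash_{j+2}(\mathrm{it}_{j+2}(2))^m=\mathrm{it}_{j+2}(2^m)$. The induction hypothesis applies, and $2_j(2^m)=2_{j+1}(m)$.

Finally, take $j=n$, $F=P_n$ and $m=1$. ∎

### 5.3 One more connective gives one more tower

The update (4) is the same for every $j$, including its types. We can therefore use it as the successor of a new counter.

Fix variables $z_0:p$ and $z_1:p^\perp$, which are never bound, and put $e=z_0\star z_1$. Write $d$ for the dummy value $\lambda v.e$, which is available at every type.

Let $X'=X\wedge X^\perp$, so that $X'^\perp=X^\perp\vee X$. For $t:X$ and $u:X^\perp$, define
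$$\iota_{X'}(t)=\langle t,d\rangle,\qquad\iota_{X'}(u)=\langle d,u\rangle,\qquad\iota_{X'^\perp}(u)=\sigma_1u,\qquad\iota_{X'^\perp}(t)=\sigma_2t.$$
For either $Y\in\{X',X'^\perp\}$,
$$\iota_Y(t)\star\iota_{Y^\perp}(u)\to^*t\star u.\tag{5}$$

For $P,y_1:X$, for $Q,R,y_2,y_3:X^\perp$, and for $b:Y$, put
$$\mathrm{box}_Y(P,Q,R)=\iota_Y(P)+\iota_Y(Q+R),$$
$$\mathrm{open}(b;\vec y.c)=b\star\iota_{Y^\perp}\Bigl(\lambda y_1.\ b\star\iota_{Y^\perp}\bigl(\lambda(y_2,y_3).c\bigr)\Bigr).$$
A box is a value of type $Y$. If $P,Q,R$ are values, then
$$\mathrm{open}(\mathrm{box}_Y(P,Q,R);\vec y.c)\to^*c[P/y_1,Q/y_2,R/y_3].\tag{6}$$
Indeed, choose the first summand in the outer copy of the box and apply (5) and β. Then choose the second summand in the other copy and apply (5) and (2).

**Lemma 8.** A counter on $X$ yields a counter on $X'$ whose output continuation satisfies
$$\mathrm{Out}'\star\underline m_{X'}\to^*\mathrm{Out}\star\underline{T(m)}_X.$$
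The sizes of its operations $I'_Y,\mathrm{Suc}',\mathrm{Out}'$ are bounded by an absolute constant.

*Proof.* For $Y\in\{X',X'^\perp\}$, set
$$\begin{aligned}
\underline m_Y&=\mathrm{box}_Y(P_m,Q_m,R_m),\\
I'_Y&=\lambda(x,\kappa).\,\mathrm{open}\bigl(x;\vec y.\ \kappa\star\mathrm{box}_Y(y_1,y_2,y_3)\bigr),\\
\mathrm{Suc}'&=\lambda(x,\kappa).\,\mathrm{open}\bigl(x;\vec y.\ \kappa\star\mathrm{box}_{X'^\perp}(\mathrm{Id}(y_1),\mathrm{Id}(y_2),\mathrm{Next}(y_2,y_3))\bigr),\\
\mathrm{Out}'&=\lambda x.\,\mathrm{open}(x;\vec y.\ y_3\star y_1).
\end{aligned}$$
The counter conditions follow from (2), (4) and (6). Also, $\mathrm{Out}'\star\underline m_{X'}\to^*R_m\star P_m$, so Lemma 7 gives the stated reduction. The last three definitions do not depend on the old counter except through their types. ∎

### 5.4 The examples

Let $s(\cdot)$ be either of the command contexts
$$s(c)=c\oplus e\qquad\text{or}\qquad s(c)=z\star\sigma_1(\lambda v.c),$$
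where $z:p\wedge p$ is another variable that is never bound. The following define a counter on $X_0=p$:
$$\begin{aligned}
\underline m_Y&=\lambda v.s^m(e),& I_Y&=\lambda(x,\kappa).\,\kappa\star\lambda v.(x\star d),\\
\mathrm{Out}_0&=\lambda x.(x\star d),&\mathrm{Suc}&=\lambda(x,\kappa).\,\kappa\star\lambda v.s(x\star d).
\end{aligned}$$
The conditions follow from (2) and $\underline m_Y\star d\to s^m(e)$. Moreover, $\mathrm{Out}_0\star\underline m_{X_0}\to^*s^m(e)$.

Apply Lemma 8 repeatedly. This gives counters on types $X_j$ of depth $j$, with outputs $\mathrm{Out}_j$ and with operations of bounded size. A zero at level $j+1$ contains one zero at level $j$ and boundedly many other nodes. So the zeros at level $r$ have size $O(r+1)$.

Define commands $c_n$ with parameters $y_1:X_r$ and $y_2,y_3:X_r^\perp$ by $c_0(\vec y)=y_3\star y_1$ and
$$c_{n+1}(\vec y)=\mathrm{Id}(y_1)\star\lambda y_1'.\Bigl(\mathrm{Id}(y_2)\star\lambda y_2'.\bigl(\mathrm{Next}(y_2,y_3)\star\lambda y_3'.\,c_n(\vec y\,')\bigr)\Bigr).$$
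Using the counter on $X_r$, put $M_{n,r}=c_n(P_0,Q_0,R_0)$. Each parameter occurs boundedly often, so $|M_{n,r}|=O(n+r+1)$.

Write $N=T^{r+1}(n)$. By (4), Lemma 7, and $r$ uses of Lemma 8,
$$M_{n,r}\to^*R_n\star P_n\to^*\mathrm{Out}_r\star\underline{T(n)}_{X_r}\to^*\mathrm{Out}_0\star\underline N_{X_0}\to^*s^N(e).$$

With the first choice of $s$, every type in $M_{n,r}$ has depth at most $r$, and $s^N(e)$ admits $N$ further steps.

With the second choice, $s$ contributes no βπ-redex, so $M_{n,r}$ has rank at most $r$. The command $s^N(e)$ is βπ-normal and has size at least $N$. This proves Theorem B. ∎

## 6. Proof of Theorem C

We transfer the bounds along two simulations:
$$\bar\lambda\mu\tilde\mu\ \longrightarrow\ \text{Urban–Bierman LK}\ \longrightarrow\ \text{symmetric λ-calculus}.$$
Translations of this kind appear in [4, 12]. We give versions that control both size and rank.

### 6.1 The lower bound in $\bar\lambda\mu\tilde\mu$

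The simply typed calculus of [7] has
$$t::=x\mid\lambda x.t\mid\mu\alpha.c,\qquad u::=\alpha\mid t\cdot u\mid\tilde\mu x.c,\qquad c::=\langle t\mid u\rangle.$$
We take proofs to be commands. Each subcommand is a cut on the common type of its sides. The rules are
$$\langle\mu\alpha.c\mid u\rangle\to c[u/\alpha],\qquad\langle t\mid\tilde\mu x.c\rangle\to c[t/x],\qquad\langle\lambda x.t\mid t'\cdot u\rangle\to\langle t'\mid\tilde\mu x.\langle t\mid u\rangle\rangle.$$

In Section 5, read "term of type $A^\perp$" as "co-term of type $A$". Read each abstraction over a command as $\mu$ or $\tilde\mu$, according to the sort of its variable. The β-steps become instances of the first two rules.

Connectives were used only for (5) and for the second choice of $s$. For (5), take $X'=X\to X$. For a term $t$ and a co-term $u$ of type $X$, put
$$\iota_{X'}(t)=\lambda x.t,\qquad\iota_{X'^\perp}(u)=d\cdot u,\qquad\iota_{X'}(u)=\lambda x.\mu\alpha.\langle x\mid u\rangle,\qquad\iota_{X'^\perp}(t)=t\cdot d,$$
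with $x,\alpha$ fresh. Each contains its argument once. Both required reductions hold:
$$\langle\lambda x.t\mid d\cdot u\rangle\to^*\langle t\mid u\rangle,\qquad\langle\lambda x.\mu\alpha.\langle x\mid u\rangle\mid t\cdot d\rangle\to^*\langle t\mid u\rangle.$$

For the second choice of $s$, use $s(c)=\langle z\mid(\mu\alpha.c)\cdot z_1\rangle$, with $z:p\to p$ and $\alpha$ fresh. This cut has depth 1, and $s^N(e)$ is normal. Section 5 now proves Theorem C(2) for $\bar\lambda\mu\tilde\mu$.

### 6.2 Urban–Bierman LK

We recall the propositional system of [16]. Variables $x,y$ label hypotheses, and $a,b$ label conclusions. From now on $u,v$ may be variables of either kind. Proofs are
$$M::=\mathrm{Ax}(x,a)\mid\mathrm{Cut}(a.M,x.N)\mid R(\mathbf M;v).$$
Here $R$ is a left or right rule for $\wedge,\vee,\neg$ or $\to$. The variable $v$ labels its principal formula, and $\mathbf M$ lists its premises with their auxiliary variables bound. We treat the two arguments of Ax, and those of Cut, as unordered.

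Say that $M$ is *fresh for $v$* if it is an axiom containing $v$, or is $R(\mathbf M;v)$ with $v$ not free in $\mathbf M$.

Proof substitution $\theta=\{v:=u.P\}$ commutes with the constructors, except that
$$\mathrm{Ax}(v,u')\theta=P[u'/u],\qquad R(\mathbf M;v)\theta=\mathrm{Cut}(v'.R(\mathbf M\theta;v'),\,u.P),$$
with $v'$ new. There are three kinds of reduction.

- *Commuting:* $\mathrm{Cut}(v.M,u.P)\to M\{v:=u.P\}$, if $M$ is not fresh for $v$.
- *Axiom:* $\mathrm{Cut}(v.M,u.\mathrm{Ax}(u,v'))\to M[v'/v]$, if $M$ is fresh for $v$.
- *Key:* both premises end in logical rules and are fresh for their cut variables. For $\wedge,\vee,\neg$, the result is the cut between the matching premises. For $\to$, with premise $x.a.M$ of the right rule and premises $b.N,y.P$ of the left rule, the result is either of
$$\mathrm{Cut}(b.N,x.\mathrm{Cut}(a.M,y.P)),\qquad\mathrm{Cut}(a.\mathrm{Cut}(b.N,x.M),y.P).$$

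Reduction introduces no free variables and does not increase the maximal cut depth.

**The first simulation.** Translate commands to proofs, and terms and co-terms to proofs with one bound variable. With all new variables fresh, put
$$\begin{aligned}
x^\circ&=a.\mathrm{Ax}(x,a),&\alpha^\circ&=x.\mathrm{Ax}(x,\alpha),\\
(\mu\alpha.c)^\circ&=\alpha.c^\circ,&(\tilde\mu x.c)^\circ&=x.c^\circ,\\
(\lambda x.t)^\circ&=b.{\to}R(x.t^\circ;b),&(t\cdot k)^\circ&=y.{\to}L(t^\circ,k^\circ;y),
\end{aligned}$$
and $\langle t\mid k\rangle^\circ=\mathrm{Cut}(t^\circ,k^\circ)$, where $k$ is a co-term.

Free variables of a translation occur only in axioms. The substitution clause for axioms therefore gives
$$(c[t/x])^\circ=c^\circ\{x:=t^\circ\},$$
and the dual identity. A proof $c^\circ$ ends in a cut, so it is never fresh for a variable. Thus each $\mu$- or $\tilde\mu$-step becomes a commuting step. The remaining rule becomes the first key step for implication.

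The translation preserves cut formulas and does not increase size. So the lower bound on lengths transfers to LK. For the second choice of $s$, axiom steps reduce $(s^N(e))^\circ$ to a cut-free proof of $p,\ p\to p\vdash p$ with $N$ logical rules. This completes Theorem C(2).

### 6.3 The second simulation

Fix a bound $r$ on cut depth. Translate formulas by preserving atoms, $\wedge$ and $\vee$, and setting
$$(A\to B)^*=(A^*)^\perp\vee B^*,\qquad(\neg A)^*=(A^*)^\perp\vee p.$$
This preserves depth. A hypothesis variable for $A$ receives type $A^*$, and a conclusion variable receives type $(A^*)^\perp$.

We define a command $M^*$ by recursion on $M$. First associate a command $B(w)$ with each logical inference, where $w$ has the type of its principal variable.

| Rule | Premises | $B(w)$ |
|---|---|---|
| $\wedge R,\ \vee L,\ {\to}L$ | $u_1.M_1,\ u_2.M_2$ | $w\star\langle\lambda u_1.M_1^*,\lambda u_2.M_2^*\rangle$ |
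| $\wedge L_i,\ \vee R_i$ | $u.M$ | $w\star\sigma_i(\lambda u.M^*)$ |
| $\neg L$ | $a.M$ | $w\star\langle\lambda a.M^*,d\rangle$ |
| $\neg R$ | $x.M$ | $w\star\sigma_1(\lambda x.M^*)$ |
| ${\to}R$ | $x.a.M$ | $w\star\sigma_1(\lambda x.\,w\star\sigma_2(\lambda a.M^*))$ |

Put $F=\lambda w.B(w)$, with $w$ fresh. Let $\rho=F$, except for ${\to}R$, where
$$\rho=\lambda w.\ F\star\lambda f.\Bigl((f\star w)\oplus\bigl(w\star\sigma_2(\lambda a.\,w\star\sigma_1(\lambda x.\,f\star\langle x,a\rangle))\bigr)\Bigr).$$
This allows both key steps for implication while using the premise only once.

Let $[\![v.M]\!]$ be $\rho$ if $M$ ends in a logical rule and is fresh for $v$. Otherwise let it be $\lambda v.M^*$. Finally, set
$$\mathrm{Ax}(x,a)^*=x\star a,\qquad\mathrm{Cut}(a.M,x.N)^*=[\![a.M]\!]\star[\![x.N]\!],$$
$$R(\mathbf M;v)^*=\begin{cases}\rho\star v&\text{if the formula of $v$ has depth at most }r,\\B(v)&\text{otherwise.}\end{cases}$$
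By inspection, $M^*$ has size $O(|M|)$ and rank at most $r$. The translation commutes with renaming free variables.

**Lemma 9.** If $M\to M'$, then $M^*\to^+M'^*$.

*Proof.* For $v$ of depth at most $r$, each of the following takes at most one β-step:
$$\lambda v.M^*\to^*[\![v.M]\!],\qquad[\![v.M]\!]\star v'\to^*(M[v'/v])^*.\tag{7}$$

Next we show, by induction on $M$, that
$$M^*\bigl[[\![u.P]\!]/v\bigr]\to^*(M\{v:=u.P\})^*.\tag{8}$$

- For an axiom containing $v$, use the second part of (7).
- For $R(\mathbf M;v)$, apply the induction hypothesis inside $\rho$. The result is exactly the translation of the cut created by proof substitution.
- For a cut, consider each premise $v'.N$. If $N$ ends in a logical rule and is fresh for $v'$, this remains so after substitution, and we use the induction hypothesis inside $\rho$. Otherwise, use the induction hypothesis and the first part of (7).
- All other cases follow directly from the induction hypothesis.

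A commuting step at the root is now simulated by β followed by (8). An axiom step is simulated by β followed by (7).

In a key step, one side is $\lambda w.(w\star W)$ with $W=\langle t_1,t_2\rangle$. One β-step gives $\rho\star W$, where $\rho$ is the other side. For $\wedge,\vee,\neg$, this reduces to the appropriate command $t_i\star\lambda u.M^*$. For implication, the two choices in $\rho$ give
$$t_1\star\lambda x.(t_2\star\lambda a.M^*)\qquad\text{and}\qquad t_2\star\lambda a.(t_1\star\lambda x.M^*).$$
The second uses $F\star\langle x,a\rangle\to^*M^*$. In each case, (7) completes the simulation.

Steps below the root follow by induction on the context. Each premise occurs once in the translation. A cut premise that ends in a logical rule and is fresh for its cut variable stays so under reduction. For any other cut premise, use the first part of (7) after simulating the step. ∎

Lemma 9 and Theorem A prove Theorem C(1) for LK. The first simulation then gives it for $\bar\lambda\mu\tilde\mu$. ∎

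## 7. Consequences

### Proof of Corollary D

Every symmetric expression $M$ of size $n$ can be retyped with types of depth at most $n$. To do this, let $\mathcal C$ consist of the types of its pairs and injections, together with their negations. Define $\widehat A$ recursively:

- if $A\in\mathcal C$, keep its main connective and translate its components;
- otherwise, replace $A$ by $p$ if it is positive, and by $p^\perp$ if it is negative.

This operation commutes with negation and preserves the typing of $M$. At most $n$ different depths occur in $\mathcal C$, so every $\widehat A$ has depth at most $n$.

The reduction rules do not inspect types. Theorem A therefore bounds all reduction lengths by
$$T^{n+1}(2n+2)\le T^{3n+2}(1).$$
The linear-size simulations give $T^{O(n)}(1)$ for the other two calculi. Conversely, taking $n=1$ in Theorems B and C gives size $O(r+1)$ and length at least $T^{r+1}(1)$. ∎

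### Double-negation translations

Urban and Ratiu [17] proposed a conjecture which would imply that some classical cut reductions cannot be simulated by double-negation translations. We obtain that conclusion unconditionally for all translations of elementary size. We do not decide their conjecture itself.

**Corollary E.** Let $f$ be an increasing elementary function. In any of the three calculi, assign to each proof $M$ with types of depth at most 1 any family of simply typed λ-terms of size at most $f(|M|)$, types included. Then:

1. some $M$ has a reduction longer than every β-reduction of every assigned term;
2. some $M$ has a normal form (βπ-normal, in the symmetric calculus) larger than $f(|N|)$ for every reduct $N$ of every assigned term.

*Proof.* A simply typed λ-term of size $k$, types included, has reduction lengths at most $T(O(k))$ [6]. A step at most squares the term size, so the sizes of its reducts obey a bound of the same form.

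For every elementary $g$, the function $g(T(g(n)))$ is eventually smaller than $T(T(n))$. The examples of Theorems B and C with $r=1$ use only types of depth at most 1, so they prove both statements. ∎

### Provability

The theory $I\Delta_0+\mathrm{Superexp}$ proves Gentzen's cut-elimination theorem [11]. By Parikh's theorem [13], in its standard form for this theory, each of its provably total recursive functions is bounded by a fixed iterate of $T$.

**Corollary F.** For none of the three calculi does $I\Delta_0+\mathrm{Superexp}$ prove strong normalization in the form: "for every proof there is a $b$ such that it has no reduction of length $b$".

*Proof.* Otherwise, for some fixed $k$, the least such $b$ would be at most $T^k$ of the proof's code. Fix $r=k+1$. The examples of Theorems B and C then have codes elementary in $n$, hence eventually below $T(n)$. Their reductions would have length at most $T^{k+1}(n)$, contradicting the lower bound $T^{k+2}(n)$. ∎
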